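\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\rr}{{\mathbb R}}
\newcommand{\rd}{{\mathbb R^d}}
\newcommand{\Exp}{{\mathbb E}}
\newcommand{\dimh}{\dim_{\rm H}}
\newcommand{\Hc}{{\mathcal H}^s_\infty}

\begin{document}
\sloppy
\title[Dimension of operator semistable L\'evy processes]{A short proof of the dimension formula for\\ operator semistable L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be an operator semistable L\'evy process in $\rd$ with exponent $E$. Kern and Wedrich expressed the Hausdorff dimension of $X(B)$, for every Borel set $B\subseteq\rr_+$, through the dimension of $B$ and the real parts of the eigenvalues of $E$. We give a short elementary proof of their theorem that uses no sojourn times, no densities and no index formulas. The upper bound comes from rescaling a single covering of the path by unit balls, and the lower bound from averaging the characteristic function over a Gaussian vector.
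\end{abstract}

\keywords{L\'evy process, operator semistable process, range, Hausdorff dimension, covering, small ball probability}
\subjclass[2020]{Primary 60G51; Secondary 28A78, 28A80, 60G17, 60G52.}

\maketitle

\section{Introduction}

Let $X=\{X(t)\}_{t\geq0}$ be a L\'evy process in $\rd$ with c\`adl\`ag paths and $X(0)=0$. Assume that the law $\mu$ of $X(1)$ is full, which means that no affine hyperplane carries it. The process is (strictly) operator semistable with exponent $E\in\rr^{d\times d}$ if for some $c>1$
\begin{equation}\label{scaling}
\{X(ct)\}_{t\geq0}\stackrel{\rm fd}{=}\{c^EX(t)\}_{t\geq0},
\end{equation}
where $t^E=\exp((\log t)E)$ and $\stackrel{\rm fd}{=}$ indicates that the finite dimensional distributions agree. By iteration, \eqref{scaling} holds with $c^n$ in place of $c$ for all $n\in\mathbb Z$. If it holds for every $c>0$, then $X$ is operator stable. The standard reference is \cite{MS}.

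The Hausdorff dimension of the image $X(B)$ of a Borel set $B\subseteq\rr_+$ was found by Blumenthal and Getoor \cite{BG} for stable processes. Processes with independent stable components were treated by Pruitt and Taylor \cite{PT} and Hendricks \cite{Hen}, and operator stable processes by Meerschaert and Xiao \cite{MX}, after a partial result in \cite{BMS}. Kern and Wedrich \cite{KW} then proved the formula for all operator semistable processes; see Theorems \ref{main} and \ref{dim1} below. Their upper bound rests on lower estimates for the expected sojourn time in a small ball. These require a set on which the densities of $X(t)$, $1\leq t<c$, are uniformly positive. Their lower bound uses uniform upper bounds for the densities and a singular integral, which is estimated by repeated integration by parts.

Other approaches are known for $B=[0,1]$. Kern, Meerschaert and Xiao \cite{KMX}, extending \cite[Section 4]{MX}, insert two-sided estimates for the L\'evy exponent into the index formula of Khoshnevisan, Xiao and Zhong \cite{KXZ}; see \cite{Yang} for a short proof of that formula. Kern and S\"onmez \cite{KS} obtain the lower bound from density bounds and the singular value function. For arbitrary $B$ and arbitrary L\'evy processes, Khoshnevisan and Xiao \cite[Corollary 2.6]{KX} give a variational formula for $\dimh X(B)$. It is proved by multiparameter potential theory and involves an infimum over all probability measures on $B$.

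The purpose of this note is to prove the full theorem of \cite{KW} by two simple observations. First, the number of unit balls needed to cover $X([0,1])$ has finite mean. By \eqref{scaling}, the image of a time interval of length $t=c^{-n}$ is therefore covered by a bounded mean number of translates of the ellipsoid $t^EU$, where $U$ is the closed unit ball. Covering by these ellipsoids, and only afterwards cutting them into cubes, leaves no probability to be estimated at small scales. Second, $|\Exp\, e^{i\langle\xi,X(t)\rangle}|$ is dominated by a product of powers of $t$ and of the coordinates of $\xi$. Its average over a Gaussian vector $\xi$ then factorizes and gives the small ball estimate needed for the lower bound.

The ingredients have well known precedents. Covering a path by means of successive exit times goes back to \cite[Lemma 6.1]{PT} and Hawkes and Pruitt \cite[Lemma 3.1]{HP}; see also \cite[Lemma 2.1]{SXXZ}. Cutting ellipsoids into cubes is the device behind Falconer's upper bound for self-affine sets \cite{Fal}, and anisotropic coverings are used for stable processes with drift in \cite{KP}. Lower dimension bounds from the real part of the L\'evy exponent appear in \cite{BG2}, and bounding concentration by an average of the characteristic function is the idea of Esseen's inequality \cite{Ess}. Lemma \ref{psi} is a crude one-sided version of the estimates in \cite[Theorem 2.1]{KMX}. Our contribution is to combine these ideas so that the delicate steps of the earlier proofs are not needed.

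Section 2 recalls the standard facts that we use and proves three short lemmas. Section 3 contains the dimension formulas and their proofs. The letter $K$ stands for positive finite constants that may change from line to line. They depend only on $c$, $E$, the law of $X$ and the parameters fixed in the argument at hand.

\section{Preliminaries}

\subsection{Hausdorff content and energy}

For $s>0$ and $A\subseteq\rd$ let
$$\Hc(A)=\inf\Big\{\sum_{i}(\operatorname{diam}A_i)^s:\,A\subseteq\bigcup_{i=1}^\infty A_i\Big\}.$$
This set function is monotone, countably subadditive and translation invariant, and $\dimh A=\inf\{s>0:\,\Hc(A)=0\}$. Every set lies in a Borel set of the same dimension. The $s$-energy of a Borel probability measure $\nu$ is $I_s(\nu)=\iint\|x-y\|^{-s}\,\nu(dx)\,\nu(dy)$. We use both halves of Frostman's theorem \cite[Chapter 8]{Mat}.
\begin{itemize}
\item[(F1)] If $A$ is a Borel set and $0<s<\dimh A$, then some probability measure with compact support in $A$ has finite $s$-energy.
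\item[(F2)] If $I_s(\nu)<\infty$, then every Borel set $A$ with $\nu(A)=1$ has $\dimh A\geq s$.
\end{itemize}

\subsection{Spectral decomposition}

Let $\lambda_1\leq\cdots\leq\lambda_d$ be the real parts of the eigenvalues of $E$, repeated according to algebraic multiplicity. It is a basic property of full operator semistable laws that $\lambda_1\geq\frac12$; see \cite[Theorem 7.1.10]{MS}. As in \cite{KW}, we write $\alpha_1>\alpha_2>\cdots$ for the distinct values among the $1/\lambda_j$, and $d_1$ for the number of indices $j$ with $\lambda_j=\lambda_1$.

An invertible linear change of coordinates preserves fullness and Hausdorff dimension, and it conjugates $E$. We may thus assume that $E$ is in real Jordan form, with blocks ordered by increasing real part, and use the Euclidean norm in these coordinates. In a block with real part $\lambda$, every entry of $t^E$ is bounded in modulus by $Kt^\lambda(1+|\log t|)^d$. Hence for each $\varepsilon>0$ there is a $K$ such that for all $x\in\rd$ and $1\leq j\leq d$
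\begin{align}
|(t^Ex)_j| & \leq K\,t^{\lambda_j-\varepsilon}\|x\|\quad\text{ if }0<t\leq1,\label{small}\\
|(t^{E^\top}x)_j| & \leq K\,t^{\lambda_j+\varepsilon}\|x\|\quad\text{ if }t\geq1.\label{large}
\end{align}
In particular $\|t^{E^\top}\|=\|t^E\|\to0$ as $t\downarrow0$.

\subsection{Bounds for small ball probabilities}

The characteristic function $\widehat\mu$ of an infinitely divisible law has no zeros. So $\psi=-\log|\widehat\mu|$ is continuous and nonnegative, and $|\Exp\,e^{i\langle\xi,X(t)\rangle}|=e^{-t\psi(\xi)}$. With $M=c^{E^\top}$, the scaling \eqref{scaling} gives
\begin{equation}\label{psiscaling}
\psi(M^n\xi)=c^n\psi(\xi)\quad\text{ for all }n\in\mathbb Z,\ \xi\in\rd.
\end{equation}

\begin{lemma}\label{psi}
For each $\varepsilon>0$ there is a $K$ such that
$$|\xi_j|\leq K\,(1+\psi(\xi))^{\lambda_j+\varepsilon}\quad\text{ for all }\xi\in\rd,\ 1\leq j\leq d.$$
\end{lemma}

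\begin{proof}
We first recall why $\psi$ vanishes only at the origin. If $\psi(\xi)=0$, then $|\widehat\mu(M^{-n}\xi)|=1$ for all $n$ by \eqref{psiscaling}. Hence $\langle M^{-n}\xi,x-y\rangle\in2\pi\mathbb Z$ for all $x,y$ in the support of $\mu$. By fullness, $d$ such differences $x-y$ form a basis of $\rd$. Since $M^{-n}\xi\to0$, for large $n$ this vector is orthogonal to the whole basis, and so $\xi=0$. Consequently $m=\min\{\psi(\eta):\,1\leq\|\eta\|\leq\|M\|\}$ is positive.

The claim is trivial for $\|\xi\|<1$. Otherwise let $n\geq0$ be the largest integer for which $\eta=M^{-n}\xi$ has norm at least $1$. Then $\|\eta\|\leq\|M\|\,\|M^{-1}\eta\|\leq\|M\|$, so $\psi(\xi)=c^n\psi(\eta)\geq mc^n$. Now \eqref{large} yields
$|\xi_j|=|(M^n\eta)_j|\leq Kc^{n(\lambda_j+\varepsilon)}\leq K\psi(\xi)^{\lambda_j+\varepsilon}$.
\end{proof}

\begin{lemma}\label{smallball}
Let $\theta\in[0,1)^d$, $\gamma=\sum_j\theta_j$ and $b>\sum_j\lambda_j\theta_j$. Then there is a $K$ such that
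$$P(\|X(t)\|\leq r)\leq K\,e^t\,t^{-b}\,r^\gamma\quad\text{ for all }r,t>0.$$
\end{lemma}

\begin{proof}
Lemma \ref{psi} with a small $\varepsilon$ gives $\prod_j|\xi_j|^{\theta_j}\leq K(1+\psi(\xi))^b$. Using $e^{-u}\leq Ku^{-b}$ at $u=t(1+\psi(\xi))$, we obtain
$$e^{-t\psi(\xi)}\leq K\,e^t\,t^{-b}\prod_{j=1}^d|\xi_j|^{-\theta_j}$$
whenever no coordinate of $\xi$ is zero. Let $Z$ be a standard Gaussian vector in $\rd$, independent of $X$. Then
\begin{align*}
e^{-1/2}P(\|X(t)\|\leq r) & \leq\Exp\,e^{-\|X(t)\|^2/(2r^2)}=\Exp\,e^{i\langle Z/r,X(t)\rangle}\\
& \leq\Exp\,e^{-t\psi(Z/r)}\leq K\,e^t\,t^{-b}\,r^\gamma\prod_{j=1}^d\Exp\,|Z_j|^{-\theta_j},
\end{align*}
and the last product is finite because each $\theta_j<1$.
\end{proof}

\subsection{A bound for the covering number}

The next lemma holds for every L\'evy process.

\begin{lemma}\label{cover}
Almost surely $X([0,1])$ is covered by $N$ translates of the closed unit ball $U$, where $N$ is a random variable whose mean is finite and depends only on the law of $X$.
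\end{lemma}

\begin{proof}
Define stopping times by $\tau_0=0$ and $\tau_{n+1}=\inf\{t>\tau_n:\,\|X(t)-X(\tau_n)\|>1\}$, with $\inf\emptyset=\infty$. Right continuity gives $\tau_1>0$, so $q=\Exp\,e^{-\tau_1}<1$. The strong Markov property gives $\Exp\,e^{-\tau_n}=q^n$. Hence $N=\#\{n\geq0:\,\tau_n\leq1\}$ satisfies
$$\Exp\,N\leq\sum_{n=0}^\infty\Exp\,e^{1-\tau_n}=\frac e{1-q}<\infty.$$
The intervals $[\tau_n,\tau_{n+1})$ with $0\leq n<N$ cover $[0,1]$, and on each of them the path stays in $X(\tau_n)+U$.
\end{proof}

\section{Main Results}

The following statements are Theorems 3.1 and 3.3 of \cite{KW}.

\begin{theorem}\label{main}
Let $X$ be an operator semistable L\'evy process in $\rd$, $d\geq2$, and let $B\subseteq\rr_+$ be a Borel set. With probability one,
$$\dimh X(B)=\begin{cases}\alpha_1\dimh B & \text{if }\alpha_1\dimh B\leq d_1,\\ 1+\alpha_2\big(\dimh B-\frac1{\alpha_1}\big) & \text{if }\alpha_1\dimh B>d_1.\end{cases}$$
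\end{theorem}

\begin{theorem}\label{dim1}
If $d=1$ and $E=1/\alpha$, then for each Borel set $B\subseteq\rr_+$ we have $\dimh X(B)=\min(\alpha\dimh B,1)$ with probability one.
\end{theorem}

We prove the two theorems together. From now on $d\geq1$ is arbitrary, $B$ is fixed, and $\beta=\dimh B\leq1$.

\subsection{Upper bounds}

\begin{lemma}\label{upper}
For $k=1$, and for $k=2$ if $d\geq2$, we have almost surely
$$\dimh X(B)\leq1+\frac{\beta-\lambda_1}{\lambda_k}.$$
\end{lemma}

\begin{proof}
Fix $s>1+(\beta-\lambda_1)/\lambda_k$. Then $s>0$, and we can choose $\varepsilon>0$ such that
$$b:=\lambda_1-\lambda_k+s(\lambda_k-\varepsilon)>\beta.$$
Let $0<t\leq1$. By \eqref{small}, the ellipsoid $t^EU$ lies in a box whose first side has length $Kt^{\lambda_1-\varepsilon}$ and whose other sides have length $Kt^{\lambda_k-\varepsilon}$. This box is covered by $\lceil t^{\lambda_1-\lambda_k}\rceil\leq2t^{\lambda_1-\lambda_k}$ cubes of side $Kt^{\lambda_k-\varepsilon}$. Therefore
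\begin{equation}\label{ellipsoid}
\Hc(t^EU)\leq K\,t^b.
\end{equation}

Let $\delta>0$. Since $b>\beta$, we can cover $B$ by deterministic intervals $[u_i,u_i+t_i]\subseteq\rr_+$ with $0<t_i\leq1$ and $\sum_it_i^b\leq\delta$. Enlarging an interval by a factor of at most $c$ makes its length a power of $c$, so we may also require $t_i\in\{1,c^{-1},c^{-2},\ldots\}$. By \eqref{scaling}, each process
$$Y_i(v)=t_i^{-E}\big(X(u_i+t_iv)-X(u_i)\big),\quad v\geq0,$$
is then a L\'evy process with the same law as $X$. Apply Lemma \ref{cover} to $Y_i$. It shows that $X([u_i,u_i+t_i])=X(u_i)+t_i^EY_i([0,1])$ is covered by $N_i$ translates of $t_i^EU$, where $\Exp\,N_i=\Exp\,N$. From \eqref{ellipsoid} we get almost surely
$$\Hc(X(B))\leq W_\delta:=K\sum_iN_i\,t_i^b,\qquad\text{ and }\qquad\Exp\,W_\delta\leq K\delta.$$
The random variable $\inf_{n}W_{1/n}$ thus has mean zero. Hence $\Hc(X(B))=0$ and $\dimh X(B)\leq s$ almost surely. Finally let $s$ decrease to $1+(\beta-\lambda_1)/\lambda_k$ along a sequence.
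\end{proof}

\subsection{Lower bounds}

\begin{lemma}\label{lower}
If $\theta\in[0,1]^d$ and $\sum_j\lambda_j\theta_j\leq\beta$, then $\dimh X(B)\geq\sum_j\theta_j$ almost surely.
\end{lemma}

\begin{proof}
We may assume that $\gamma=\sum_j\theta_j>0$. Replacing $\theta$ by $(1-\frac1n)\theta$ and letting $n\to\infty$ at the end, we may also assume that $\theta\in[0,1)^d$ and that $\sum_j\lambda_j\theta_j<b<\beta$ for some $b$. By (F1) there is a probability measure $\sigma$ with $I_b(\sigma)<\infty$ whose support lies in $B\cap[0,T]$ for some $T<\infty$. Fix $0<s<\gamma$. For $0<t\leq T$, Lemma \ref{smallball} gives
\begin{align*}
\Exp\,\|X(t)\|^{-s} & =s\int_0^\infty r^{-s-1}P(\|X(t)\|\leq r)\,dr\\
& \leq1+K\,t^{-b}\int_0^1r^{\gamma-s-1}\,dr\leq K\,t^{-b}.
\end{align*}
Let $\nu$ be the image of $\sigma$ under the path $t\mapsto X(t)$. By Tonelli's theorem and stationarity of the increments,
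$$\Exp\,I_s(\nu)=\iint\Exp\,\|X(|u-v|)\|^{-s}\,\sigma(du)\,\sigma(dv)\leq K\,I_b(\sigma)<\infty.$$
Every Borel set containing $X(B)$ has $\nu$-measure one, so (F2) shows that $\dimh X(B)\geq s$ almost surely. Now let $s\uparrow\gamma$ along a sequence.
\end{proof}

\subsection{Proof of the main results}

If $\beta\leq\lambda_1$, take $k=1$ in Lemma \ref{upper} and $\theta=(\beta/\lambda_1,0,\ldots,0)$ in Lemma \ref{lower}. If $\beta>\lambda_1$ and $d\geq2$, take $k=2$ and $\theta=(1,(\beta-\lambda_1)/\lambda_2,0,\ldots,0)$, which lies in $[0,1]^d$ because $\beta\leq1\leq\lambda_1+\lambda_2$. In both cases the two bounds coincide, and almost surely
\begin{equation}\label{formula}
\dimh X(B)=\begin{cases}\beta/\lambda_1 & \text{if }\beta\leq\lambda_1,\\ 1+(\beta-\lambda_1)/\lambda_2 & \text{if }\beta>\lambda_1\text{ and }d\geq2.\end{cases}
\end{equation}

Suppose that $d\geq2$. If $d_1=1$, then $\lambda_1=1/\alpha_1$ and $\lambda_2=1/\alpha_2$, so \eqref{formula} is the assertion of Theorem \ref{main}. If $d_1\geq2$, then $\lambda_2=\lambda_1$ and both lines of \eqref{formula} equal $\alpha_1\beta$. This is again the assertion, since $\alpha_1\beta\leq2\leq d_1$.

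For $d=1$ only the case $\beta>\lambda_1=1/\alpha$ remains. Here Lemma \ref{lower} with $\theta=1$ gives $\dimh X(B)\geq1$ almost surely, and the reverse inequality is trivial. This proves Theorem \ref{dim1}.\hfill$\Box$

\begin{remark}
The same argument recovers Wedrich's formula \cite{Wed} for the graph of $X$ over $B$. The L\'evy process $G(t)=(t,X(t))$ is not full, but it satisfies \eqref{scaling} with exponent $1\oplus E$, whose real parts are $1,\lambda_1,\ldots,\lambda_d$, all at least $\frac12$. Apart from this bound, fullness entered Section 3 only through Lemma \ref{smallball}. That lemma carries over to $G$, because for $\theta_0\in[0,1)$
$$P(\|G(t)\|\leq r)\leq1_{\{t\leq r\}}\,P(\|X(t)\|\leq r)\leq K\,e^t\,t^{-(b+\theta_0)}\,r^{\gamma+\theta_0}.$$
Hence for every $d\geq1$, almost surely $\dimh G(B)$ is given by \eqref{formula}, applied in $\rr^{d+1}$ with $\lambda_1,\lambda_2$ replaced by the two smallest entries of the list $1,\lambda_1,\ldots,\lambda_d$.
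\end{remark}

\end{document}
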